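\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}

\begin{document}
\title{A direct construction of the special K\"ahler moduli space of complex Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Special K\"ahler metrics arose in supersymmetric field theory. They were given an intrinsic definition by Freed \cite{F}, who showed that the base of an algebraic integrable system carries one. Hitchin \cite[Theorem 3]{H} then found that no fibration is needed: {\it the moduli space $M$ of deformations of a compact complex Lagrangian submanifold $Y$ of a K\"ahlerian complex symplectic manifold $X$ has a natural special K\"ahler structure.} We give here a short proof of this theorem in its full generality.

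The original argument has three stages. It quotes Voisin's theorem \cite{V} that $M$ is smooth. It shows that periods embed $M$ locally in $H^1(Y,\R)\times H^1(Y,\R)$ as a Lagrangian submanifold for two symplectic forms. It then proves, using a generating function, that such ``bilagrangian'' submanifolds are special pseudo-K\"ahler, and identifies the signature and the complex structure afterwards. The most economical account we know, the sketch by Baraglia and Huang \cite[Theorem 3.1]{BH}, shortens the second stage and quotes the other two. A shorter treatment of the third is given in \cite{ACD}, and an approach through the cubic form in \cite{L}. The algebraic proofs of smoothness (see \cite{R}, \cite[\S 8.2]{KS}) lift deformations order by order, using Hodge theory over nonreduced bases.

We make two simplifications. The first is to start from the $L^2$ metric, which is visibly positive and Hermitian. The remaining axioms can then be read off from one application of Cartan's formula, and the second and third stages drop out. A reader who accepts Voisin's theorem, as \cite{H} and \cite{BH} do, needs only Proposition 2 and the proof of Theorem 2.

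The second is to replace the deformation theory by one scalar equation whose linearization is the Laplacian. Solving it produces $M$ directly in its flat coordinates. The complete proof therefore rests only on textbook material: Weinstein's neighbourhood theorem, the implicit function theorem, and the basic theory of a second order elliptic equation.

Several of the ideas are borrowed. Periods of a primitive of the symplectic form are familiar from Seiberg--Witten theory, and appear in \cite[Proposition 3.2]{BH} for a global holomorphic primitive. The interpretation of Freed's axiom through real parts of holomorphic functions is in \cite{F} and \cite{ACD}. Our use of the implicit function theorem is modelled on McLean's \cite{M} (see also \cite[\S 9.2]{J}), which gives the smoothness of $M$ when $X$ is hyperk\"ahler. In that case one returns from special Lagrangian to complex Lagrangian submanifolds by Wirtinger's inequality, as in \cite[Proposition 2.3]{EM}. Proposition 1, which we have not seen elsewhere, does this job for an arbitrary K\"ahler metric. The linear algebra in its proof is a case of an observation of Bogomolov, D\'eev and Verbitsky \cite[\S 2.2]{BDV}.

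\section{Nearby Lagrangian submanifolds}
Let $X$ be a complex manifold of complex dimension $2n$, with complex structure $I$, holomorphic symplectic form $\omega^c=\omega_1+i\omega_2$ and K\"ahler form $h$. We assume neither that $X$ is compact nor that $h$ is related to $\omega^c$. A complex submanifold of complex dimension $n$ on which $\omega^c$ vanishes is called {\it complex Lagrangian}.

As noted in \cite{H}, a real $2n$-dimensional submanifold on which $\omega^c$ vanishes is automatically complex. Indeed, if $P$ is one of its tangent spaces, then $P+IP$ is isotropic, so it has real dimension at most $2n$ and equals $P$.

Fix a compact complex Lagrangian submanifold $Y$, and write $h$ also for its induced K\"ahler form. For a real 1-form $a$ on $Y$ put $Ja=-a\circ I$, so that $a+iJa$ is the $(1,0)$-form with real part $a$. We use the standard pointwise identities
\begin{equation}
n\,a\wedge Jb\wedge h^{n-1}=(a,b)\,h^n,\qquad n\,dJdu\wedge h^{n-1}=(\Delta u)\,h^n
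\label{one}
\end{equation}
and, for $n\ge 2$ and a real $I$-invariant 2-form $\gamma$ with $\gamma\wedge h^{n-1}=0$,
\begin{equation}
n(n-1)\,\gamma\wedge\gamma\wedge h^{n-2}=-|\gamma|^2h^n .
\label{two}
\end{equation}
The last of these lets us replace the vanishing of $\omega_2$ by that of its trace.

\begin{prop}
Let $f:Y\to X$ be a smooth embedding, sufficiently $C^1$-close to the inclusion. Then $f(Y)$ is complex Lagrangian if and only if
$$f^*\omega_1=0,\qquad (f^*\omega_2)\wedge h^{n-1}=0 .$$
\end{prop}
\noindent{\it Proof:} The conditions are clearly necessary. Assume them and put $\beta=f^*\omega_2$, so that $f^*\omega^c=i\beta$. We must show that $\beta=0$. For $n=1$ this is the hypothesis, so let $n\ge 2$.

Cover $Y$ by finitely many compact sets, each having a neighbourhood in $X$ with a continuous field $L\subset TX$ of complex Lagrangian subspaces transversal to $Y$. For $p$ in one of these sets, identify $T_pY$ with its image under $df$. The isomorphism $T_pY\cong T_{f(p)}X/L$ gives it a complex structure $I'$, which tends uniformly to the complex structure of $Y$ as $f$ tends to the inclusion in $C^1$. For $v,w\in df(T_pY)$ the vectors $Iv-I'v$ and $Iw-I'w$ lie in $L$, so
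$$0=\Im\omega^c(Iv-I'v,Iw-I'w)=\beta(I'v,I'w)-\beta(v,w).$$
Thus $\beta$ is $I'$-invariant at $p$.

By (\ref{two}), the quadratic form $\gamma\wedge\gamma\wedge h^{n-2}/h^n$ is negative definite on the $I$-invariant forms with $\gamma\wedge h^{n-1}=0$. By compactness of the unit sphere bundle of $\Lambda^2T^*Y$, this remains true when $I$ is replaced by any sufficiently close $I'$. Hence $\beta\wedge\beta\wedge h^{n-2}$ is negative wherever $\beta\ne0$. But $\beta$ is exact, because $f$ is homotopic to the inclusion, so $\int_Y\beta\wedge\beta\wedge h^{n-2}=0$. Therefore $\beta=0$. \hfill$\Box$

\section{The moduli space}
Consider a smooth family of embeddings $f_t:Y\to X$ with complex Lagrangian images $Y_t$, where $t$ lies in a small ball and $f_0$ is the inclusion. A tangent vector $U$ at $t$ gives a vector field $v=\partial_Uf_t$ along $Y_t$, and so a $(1,0)$-form
$$\theta_U=(\iota(v)\omega^c)\vert_{Y_t}.$$
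Reparametrizing the submanifolds changes $v$ by a tangential field and leaves $\theta_U$ unchanged.

A tubular neighbourhood of $Y$ deformation retracts onto $Y$, where $\omega^c$ vanishes. On it we can therefore write $\omega^c=d\lambda$ for a smooth complex 1-form $\lambda$. Each $f_t^*\lambda$ is closed, and we define the {\it period map}
$$z(t)=\mu(t)+i\nu(t)=[f_t^*\lambda]\in H^1(Y,\R)\otimes\C .$$

\begin{prop}
The form $\theta_U$ is closed and holomorphic, and
\begin{equation}
dz(U)=[f_t^*\theta_U].
\label{period}
\end{equation}
\end{prop}
\noindent{\it Proof:} Cartan's formula reads $\partial_U(f_t^*\lambda)=f_t^*\theta_U+d\,f_t^*(\lambda(v))$. The left hand side is closed, so $\theta_U$ is a closed $(1,0)$-form and hence holomorphic. Taking cohomology classes gives (\ref{period}). \hfill$\Box$
\vskip .25cm

Let $M$ be the set of compact complex Lagrangian submanifolds of $X$, with the $C^\infty$ topology. The deformations of $Y$ form the component containing $[Y]$. The next statement is the one usually obtained from \cite{V} and the Hodge decomposition. We prove it from two standard results.
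\begin{itemize}
\item A compact Lagrangian submanifold $Y$ of a real symplectic manifold has a neighbourhood which is symplectomorphic, by a map fixing $Y$, to a neighbourhood of the zero section in $(T^*Y,\sum dp_j\wedge dq_j)$ \cite{W}.
\item On a compact Riemannian manifold, $\Delta:C_0^{2,\alpha}\to C_0^{0,\alpha}$ is an isomorphism. Here $0<\alpha<1$, and the subscript denotes mean zero on each component. Moreover, $C^{2,\alpha}$ solutions of a smooth second order elliptic equation, linear or not, are smooth \cite[Appendix]{B}.
\end{itemize}

\begin{theorem}
$M$ is a smooth manifold, the submanifolds it parametrizes form a smooth family, and at each point the maps
$$T_{[Y]}M\longrightarrow H^0(Y,\Omega^1)\longrightarrow H^1(Y,\R),\qquad U\mapsto\theta_U,\quad \theta\mapsto[\Re\theta]$$
are isomorphisms.
\end{theorem}
\noindent{\it Proof:} Identify a neighbourhood of $Y$ in $(X,\omega_1)$ with one in $T^*Y$. The submanifolds near $Y$ are the graphs $f_a$ of small real 1-forms $a$, and $f_a^*\omega_1=da$. A variation $\dot a$ moves the graph along a vertical field $v$ with
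\begin{equation}
f_a^*(\iota(v)\omega_1)=\dot a .
\label{vert}
\end{equation}
At $a=0$ the $(1,0)$-form $(\iota(v)\omega^c)\vert_Y$ is thus $\dot a+iJ\dot a$, so by Cartan's formula the variation of $f_a^*\omega_2$ there is $dJ\dot a$.

Identify $H^1(Y,\R)$ with a vector space of smooth closed representatives. Each closed 1-form is uniquely $t+du$, with $t\in H^1(Y,\R)$ and $u$ of mean zero. By Proposition 1, the graph of a small such form is complex Lagrangian exactly when the function
$$\Phi(t,u)=(f_{t+du}^*\omega_2)\wedge h^{n-1}/h^n$$
vanishes. This function has mean zero, by Stokes' theorem for smooth $u$ and by $C^2$ approximation in general. So $\Phi$ is a smooth map from a neighbourhood of the origin in $H^1(Y,\R)\times C_0^{2,\alpha}$ to $C_0^{0,\alpha}$. By (\ref{one}), its derivative in $u$ at the origin is $\Delta/n$. The implicit function theorem gives a unique small solution $u_t$ for each small $t$. By ellipticity $u_t$ is smooth and the linearization at $u_t$ is invertible on all the higher H\"older spaces, so the implicit function theorem in those spaces makes $u_t(p)$ smooth in $(t,p)$.

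The points of $M$ near $[Y]$ are therefore the graphs $Y_t$ of $t+du_t$, and we take $t$ as a chart. Being the cohomology class of the form whose graph is $Y_t$, it depends smoothly on the parameters of any smooth family. In particular these charts are smoothly compatible.

By (\ref{vert}), $\Re\theta_U$ pulls back to $U+d(\partial_Uu_t)$, so the composite of our two maps is an isomorphism. The second map is also injective. For if $\theta$ is holomorphic and $\Re\theta=du$, then $\theta=2\partial u$ and $\bar\partial\partial u=0$, so $u$ is locally constant by the maximum principle. Both maps are thus isomorphisms. \hfill$\Box$

\section{The special K\"ahler structure}
We use Freed's definition \cite{F}, with the convention $\omega(U,W)=g(U,IW)$.

\begin{definition}
A special K\"ahler structure on a complex manifold $(M,I)$ consists of a K\"ahler metric $g$, with K\"ahler form $\omega$, and a flat torsion-free connection $\nabla$ on $TM$ such that $\nabla\omega=0$ and $d_\nabla I=0$. Here $I$ is regarded as a 1-form with values in $TM$.
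\end{definition}

\begin{theorem}[Hitchin]
The moduli space $M$ is special K\"ahler. Its complex structure and metric are given by
$$\theta_{IU}=i\theta_U,\qquad g(U,W)=\int_Y\Re\theta_U\wedge\Im\theta_W\wedge h^{n-1},$$
and the real parts $\mu$ of the period maps are affine charts for $\nabla$.
\end{theorem}
\noindent{\it Proof:} By (\ref{period}) and Theorem 1, $d\mu$ is invertible, so $\mu$ is a local chart. The right hand side of (\ref{period}) does not involve $\lambda$. By homotopy invariance, another choice of $Y$ and $f_t$ changes it by a locally constant linear isomorphism. The charts $\mu$ are therefore affinely related, and define a flat torsion-free connection $\nabla$ on all of $M$.

Next, (\ref{period}) gives $dz\circ I=i\,dz$. So $z$ identifies $(M,I)$ locally with a complex submanifold of $H^1(Y,\C)$, and $I$ is integrable. The real part of the same equation is
\begin{equation}
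d\mu\circ I=-d\nu .
\label{CR}
\end{equation}
In the affine chart $\mu$ the vector-valued 1-form $I$ is thus $-d\nu$, and $d_\nabla I=0$.

By (\ref{one}), $g(U,W)$ is a fixed positive multiple of the $L^2$ product of $\Re\theta_U$ and $\Re\theta_W$. So $g$ is positive definite, and it is Hermitian because $I$ acts on these forms by the isometry $-J$. Finally put $\langle a,b\rangle=\int_Ya\wedge b\wedge h^{n-1}$ on $H^1(Y,\R)$. Since the class of $f_t^*h$ is independent of $t$,
$$\omega(U,W)=\int_{Y_t}\Re\theta_U\wedge\Re\theta_W\wedge h^{n-1}=\langle d\mu(U),d\mu(W)\rangle .$$
This has constant coefficients in the chart $\mu$, so $d\omega=0$ and $\nabla\omega=0$. \hfill$\Box$
\vskip .5cm

\noindent{\bf Remarks:}

\noindent 1. The complex manifold $(M,I)$ is the usual moduli space. The tangent space at $([Y],p)$ to the universal family in $M\times X$ is
$$\{(U,v):(\iota(v)\omega^c)\vert_{T_pY}=\theta_U(p)\},$$
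which is complex, so that family is holomorphic. In any holomorphic family $\theta_U$ is complex linear in $U$, so the classifying map to $M$ is holomorphic. Also, every deformation of $Y$ as a complex submanifold is Lagrangian, since an exact holomorphic 2-form on a compact K\"ahler manifold vanishes.
\vskip .15cm

\noindent 2. The structure is the one constructed in \cite{H}. By (\ref{period}), our $\mu$ and $\nu$ are Hitchin's maps of the same names, $\nabla$ is the Gauss--Manin connection, and $g(U,U)=\langle d\mu(U),d\nu(U)\rangle$. In particular it depends only on $\omega^c$ and the class of $h$. The chart $t$ of Theorem 1 is $\mu$, up to a constant.
\vskip .15cm

\noindent 3. We have not used the bilagrangian description \cite[Theorems 1 and 2]{H}, but it follows quickly from (\ref{CR}); compare \cite{C}, \cite{ACD}. Let $(V,\langle\,,\rangle)$ be a real symplectic vector space. Hitchin's two forms on $V\times V=V\otimes\C$ are the real and imaginary parts of the complex bilinear extension of $\langle\,,\rangle$. Any holomorphic map $z=\mu+i\nu$ to $V\otimes\C$ satisfies (\ref{CR}). Writing $\omega=\mu^*\langle\,,\rangle$, we get
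$$\langle dz(U),dz(W)\rangle=\omega(U,W)-\omega(IU,IW)-i\big(\omega(IU,W)+\omega(U,IW)\big).$$
So both forms pull back to zero exactly when $\omega$ is $I$-invariant, as it is for the period map.

Now a bilagrangian submanifold is complex, by the start of Section 2. If it is transversal to the projections, take $\mu$ as an affine chart. Then $\omega$ is nondegenerate, parallel and $I$-invariant, and $d_\nabla I=0$ by (\ref{CR}). Hence $\langle d\mu(U),d\nu(W)\rangle$ is a special pseudo-K\"ahler metric. Conversely, on a special pseudo-K\"ahler manifold take an affine chart $\mu$ with values in $V$, and let $\langle\,,\rangle$ be the constant form $\omega$. The condition $d_\nabla I=0$ lets us solve (\ref{CR}) locally for $\nu$. Then $\mu+i\nu$ is a bilagrangian embedding, transversal to both projections, which induces the given metric.

\begin{thebibliography}{99}
\bibitem{ACD} D.V.~Alekseevsky, V.~Cort\'es and C.~Devchand, {\it Special complex manifolds}, J. Geom. Phys. {\bf 42} (2002), 85--105.
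\bibitem{BH} D.~Baraglia and Z.~Huang, {\it Special K\"ahler geometry of the Hitchin system and topological recursion}, arXiv:1707.04975.
\bibitem{B} A.L.~Besse, {\it Einstein manifolds}, Springer, 1987.
\bibitem{BDV} F.A.~Bogomolov, R.N.~D\'eev and M.~Verbitsky, {\it Sections of Lagrangian fibrations on holomorphically symplectic manifolds and degenerate twistorial deformations}, arXiv:2011.00469.
\bibitem{C} V.~Cort\'es, {\it On hyper-K\"ahler manifolds associated to Lagrangian K\"ahler submanifolds of $T^*\C^n$}, Trans. Amer. Math. Soc. {\bf 350} (1998), 3193--3205.
\bibitem{EM} P.~Engel and M.~Mauri, {\it Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.
\bibitem{F} D.S.~Freed, {\it Special K\"ahler manifolds}, Comm. Math. Phys. {\bf 203} (1999), 31--52.
\bibitem{H} N.J.~Hitchin, {\it The moduli space of complex Lagrangian submanifolds}, Asian J. Math. {\bf 3} (1999), 77--91; arXiv:math/9901069.
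\bibitem{J} D.~Joyce, {\it Lectures on Calabi--Yau and special Lagrangian geometry}, arXiv:math/0108088.
\bibitem{KS} M.~Kontsevich and Y.~Soibelman, {\it Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.
\bibitem{L} N.C.~Leung, {\it Lagrangian submanifolds in hyperk\"ahler manifolds, Legendre transformation}, arXiv:math/0110330.
\bibitem{M} R.C.~McLean, {\it Deformations of calibrated submanifolds}, Comm. Anal. Geom. {\bf 6} (1998), 705--747.
\bibitem{R} Z.~Ran, {\it Lifting of cohomology and unobstructedness of certain holomorphic maps}, Bull. Amer. Math. Soc. {\bf 26} (1992), 113--117.
\bibitem{V} C.~Voisin, {\it Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. {\bf 179} (1992), 294--303.
\bibitem{W} A.~Weinstein, {\it Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. {\bf 6} (1971), 329--346.
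\end{thebibliography}

\end{document}
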